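\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[inner=3cm,outer=3cm,bottom=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{lmodern}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RPDT}[1]{\mathsf{R}^{\oplus}_{#1}}
\newcommand{\spectral}[1]{\|\widehat{#1}\|_{1}}
\newcommand{\asparsity}[2]{\|\widehat{#1}\|_{0,#2}}

\title{A Second-Moment Proof of the Cubic Gap between\\ Approximate Sparsity and Randomized Parity Decision Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chattopadhyay, Garg and Sherif showed that the indicator of a union of $100n$ random subspaces of $\F_2^n$, each of dimension $2n/5$, has spectral norm $O(n)$, approximate Fourier sparsity $O(n^3)$ and randomized parity decision tree complexity $\Omega(n)$. We give a short, self-contained proof of their theorem. The lower bound takes Chebyshev's inequality, a union bound and a sum over the leaves of the tree. It needs no subspace designs, dual spaces or corruption lemma. The argument only counts leaves and points, so it also applies when parities are replaced by any fixed family of $2^n$ queries.
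\end{abstract}

\section{Introduction}

The Log-Rank Conjecture of Lov\'asz and Saks \cite{LS88} predicts that deterministic communication complexity is at most polylogarithmic in the rank of the communication matrix. The Log-Approximate-Rank Conjecture \cite{LS09} makes the same prediction for randomized communication and approximate rank. Chattopadhyay, Mande and Sherif \cite{CMS20} disproved the latter with an XOR function of approximate rank $O(n^2)$ and randomized communication complexity $\Theta(\sqrt n)$.

In the query version of the question, randomized parity decision trees (RPDTs) stand in for protocols, and approximate Fourier sparsity stands in for approximate rank. Here the function of \cite{CMS20} has sparsity at most the fourth power of its complexity. Chattopadhyay, Garg and Sherif \cite{CGS21} brought the exponent down to three, using unions of random subspaces. These functions are also as hard as possible, up to a constant factor: they require $\Omega(n)$ queries. Random subspaces have since been used for other counterexamples concerning XOR functions \cite{HHLO24}, but we know of no other proof of this lower bound.

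In this note we prove the theorem of \cite{CGS21} from one elementary property of a random subspace: no two points are positively correlated in belonging to it.

\subsection{Main Ideas}

We prove the following statement. It is Theorem 1.2 of \cite{CGS21} with explicit constants. The original proof gives $n/5$ queries at error $1/10$.

\begin{restatable}[Main Result]{theorem}{separation}\label{thm:main}
Let $n$ be a multiple of $5$ and let $m=100n$. Draw $V_1,\dots,V_m$ independently and uniformly from the subspaces of $\F_2^n$ of dimension $2n/5$, and let $f$ be the indicator of $V_1\cup\dots\cup V_m$. Both of the following hold with probability $1-o(1)$.
\begin{itemize}
\item Every RPDT computing $f$ with error $1/3$ has depth greater than $n/3$.
\item The spectral norm of $f$ is less than $200n$, and its $\delta$-approximate sparsity is $O(n^3/\delta^2)$ for every $0<\delta<1$.
\end{itemize}
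In particular, for constant $\delta$, the approximate sparsity of $f$ is at most cubic in its RPDT complexity.
\end{restatable}

The proof in \cite{CGS21} passes to the duals of the $V_i$. It estimates the probability that two subspaces intersect trivially, and deduces that the duals form a subspace design. It translates trivial intersection of duals into independence of coset maps, and independence into a hitting property for affine subspaces. An avoidance lemma then turns hitting into a bound on intersection sizes, and a corruption lemma turns that into a bound on depth.

We estimate the intersection sizes directly. By Chebyshev's inequality, \emph{any} large set receives nearly its expected share of a random subspace, except with exponentially small probability. With $100n$ independent subspaces, a union bound covers every set that could be a leaf of a shallow tree. Shares add up over leaves. So a shallow tree that rejects most of $\F_2^n$ must also reject many points of the $V_i$, and these are errors.

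Several ingredients are borrowed. The function, its spectral norm bound, and the idea of a union bound over affine subspaces are from \cite{CGS21}. The route from spectral norm to sparsity follows \cite{BS92,Gro97,CMS20}. Summing over rejecting leaves is the averaging that underlies the corruption method \cite{Yao83}. The second-moment estimate is standard in hashing (see \cite{VV86} for an early use of pairwise independence of random linear constraints), and it is applied to random subspaces in the simulation theorem of \cite{CKLM19}. Our contribution is the observation that this estimate can replace the whole subspace-design argument.

\subsection{Organization and plan of the paper}

Section~\ref{sec:prelims} sets up notation and proves the second-moment estimate. Section~\ref{sec:rpdt} proves Theorem~\ref{thm:main} and then extends it to other queries. Section~\ref{sec:conclusion} lists open problems. Appendix~\ref{app:fourier} proves the two standard Fourier facts that we use, so the only outside results needed are the inequalities of Chebyshev and Hoeffding.

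\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}

Asymptotics are for $n\to\infty$ through multiples of $5$. We write $\one_S$ for the indicator of a set $S$, and put
\[
k=\frac{2n}{5},\qquad p=\frac{2^k-1}{2^n-1},\qquad\text{so that}\qquad 2^{-3n/5-1}\le p\le 2^{-3n/5}.
\]

\subsection{A basic fact about random subspaces}

\begin{lemma}\label{lem:cheb}
Let $V$ be a uniformly random $k$-dimensional subspace of $\F_2^n$. Every nonzero vector lies in $V$ with probability $p$, and every nonempty set $L\subseteq\F_2^n$ satisfies
\[
\Pr\big[\,|L\cap V|<0.9\,p|L|\,\big]\le\frac{100}{p|L|}.
\]
\end{lemma}

\begin{proof}
Over $\F_2$, an invertible linear map can send any two distinct nonzero vectors $x,y$ to any other two, and it preserves the distribution of $V$. So $\Pr[x\in V]$ and $\Pr[x,y\in V]$ do not depend on $x$ and $y$. Counting the nonzero points of $V$, and the pairs of them, gives
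\[
\Pr[x\in V]=p,\qquad \Pr[x,y\in V]=p\cdot\frac{2^k-2}{2^n-2}\le p^2 .
\]
The origin always lies in $V$. Thus $X=|L\cap V|$ is a sum of indicators with nonpositive covariances, so $\mathrm{Var}\,X\le\E X$. Also $\E X\ge p|L|$. Chebyshev's inequality gives $\Pr[X<0.9\,\E X]\le 100/\E X$, and the lemma follows.
\end{proof}

\subsection{Parity decision trees}\label{subsec:pdt}

A \emph{parity decision tree} adaptively queries inner products $\langle u,x\rangle$ of its input $x\in\F_2^n$ with vectors $u$ of its choice, and outputs a bit at each leaf. An \emph{RPDT} of depth $d$ is a distribution over such trees of depth at most $d$. We write $\RPDT{\epsilon}(f)$ for the least depth of an RPDT that, on every input $x$, outputs $f(x)$ with probability at least $1-\epsilon$.

We identify a leaf with the set of inputs that reach it, and discard empty leaves. The leaves of a tree then partition $\F_2^n$. In a tree of depth at most $d$, each leaf is an affine subspace of codimension at most $d$, that is, the nonempty solution set of $d$ linear equations (allowing $0=0$). Such a set has at least $2^{n-d}$ points. There are at most $2^{(n+1)d}$ such sets, since an equation is specified by $n+1$ bits.

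\subsection{Basic notions from Fourier analysis}

Every $f:\F_2^n\to\mathbb R$ has a unique expansion $f=\sum_u\widehat f(u)\chi_u$ in the characters $\chi_u(x)=(-1)^{\langle u,x\rangle}$. Its \emph{spectral norm} is $\spectral{f}=\sum_u|\widehat f(u)|$. Its \emph{$\delta$-approximate sparsity} $\asparsity{f}{\delta}$ is the least number of characters having a linear combination that is within $\delta$ of $f$ at every point. The next two facts are well known, and are proved in Appendix~\ref{app:fourier}.

\begin{restatable}{lemma}{subspacenorm}\label{lem:norm}
The indicator of a subspace of $\F_2^n$ has spectral norm at most $1$.
\end{restatable}

\begin{restatable}[\cite{BS92,Gro97}]{lemma}{sampling}\label{lem:sampling}
Every $f:\F_2^n\to\mathbb R$ and $\delta>0$ satisfy $\asparsity{f}{\delta}\le\lceil 2(n+1)\spectral{f}^2/\delta^2\rceil$.
\end{restatable}

\section{The RPDT Complexity of Random Subspaces}\label{sec:rpdt}

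Let $m$, $V_1,\dots,V_m$ and $f$ be as in Theorem~\ref{thm:main}. We first show that every possible leaf of a shallow tree contains many points of the $V_i$.

\begin{lemma}\label{lem:share}
With probability $1-o(1)$, every affine subspace $L$ of codimension at most $n/3$ satisfies
\begin{equation}\label{eq:share}
\sum_{i=1}^m|L\cap V_i|\;\ge\;0.8\,mp\,|L|.
\end{equation}
\end{lemma}

\begin{proof}
Fix $L$, and call $i$ \emph{bad} if $|L\cap V_i|<0.9\,p|L|$. We have $p|L|\ge 2^{-3n/5-1}\cdot2^{2n/3}=2^{n/15-1}$. By Lemma~\ref{lem:cheb}, each $i$ is bad with probability at most $q=200\cdot2^{-n/15}$, independently of the others. Since $0.9^2>0.8$, inequality \eqref{eq:share} can fail only if at least $m/10=10n$ indices are bad. This has probability at most
\[
2^m q^{m/10}=2^{-2n^2/3+O(n)}.
\]
There are at most $2^{(n+1)n/3}$ choices of $L$, so a union bound finishes the proof.
\end{proof}

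Inequality \eqref{eq:share} is preserved under disjoint unions, and this gives the lower bound.

\begin{theorem}\label{thm:lower}
If $n$ is large enough and the conclusion of Lemma~\ref{lem:share} holds, then $\RPDT{1/3}(f)>n/3$.
\end{theorem}

\begin{proof}
Suppose an RPDT of depth at most $n/3$ computes $f$ with error $1/3$. Sample a tree from it, and let $Z$ be the set of inputs on which that tree outputs $0$. Adding \eqref{eq:share} over the leaves that make up $Z$ gives $\sum_i|Z\cap V_i|\ge0.8\,mp|Z|$.

Now take expectations over the tree. Each point of each $V_i$ lies in $Z$ with probability at most $1/3$. At least $2^n-m2^k$ points lie in no $V_i$, and each of them lies in $Z$ with probability at least $2/3$. Therefore
\[
\frac13\,m2^k\;\ge\;\E\sum_{i=1}^m|Z\cap V_i|\;\ge\;0.8\,mp\cdot\frac23\,(2^n-m2^k)\;=\;\Big(\frac8{15}-o(1)\Big)m2^k,
\]
which is false for large $n$.
\end{proof}

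\subsection{The cubic gap between RPDT complexity and approximate sparsity}

\separation*

\begin{proof}
The first item is Lemma~\ref{lem:share} together with Theorem~\ref{thm:lower}.

For the second, the probability that some nonzero vector lies in two of the $V_i$ is at most $2^nm^2p^2\le m^22^{-n/5}=o(1)$. When no such vector exists,
\[
f=\sum_{i=1}^m\one_{V_i}-(m-1)\one_{\{0\}}.
\]
Lemma~\ref{lem:norm} then gives $\spectral{f}\le2m-1<200n$, and Lemma~\ref{lem:sampling} gives $\asparsity{f}{\delta}=O(n^3/\delta^2)$.
\end{proof}

\subsection{On Extending this to Other Queries}

The proof of Theorem~\ref{thm:main} is complete, and this subsection is a by-product. Lemma~\ref{lem:cheb} holds for arbitrary sets, so the queries do not have to be linear. For a family $\mathcal Q$ of Boolean functions on $\F_2^n$, a \emph{$\mathcal Q$-tree} is a decision tree whose queries are members of $\mathcal Q$.

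\begin{theorem}\label{thm:general}
Let $s$ be an integer with $n\le s\le2^{n/20}$, and fix a family $\mathcal Q$ of at most $2^s$ Boolean functions on $\F_2^n$. Draw $f$ as in Theorem~\ref{thm:main}, but with $m=100s$. With probability $1-o(1)$, we have $\spectral{f}<2m$, and every randomized $\mathcal Q$-tree computing $f$ with error $1/3$ has depth greater than $n/3$.
\end{theorem}

\begin{proof}
The spectral norm bound is proved as before, since $m^22^{-n/5}$ is still $o(1)$.

Let $d=\lfloor n/3\rfloor$. A leaf at depth at most $d$ is specified by at most $d$ queries and their answers, so at most $2^{(s+1)d+1}=2^{sn/3+O(s)}$ sets can be such leaves. Call one \emph{large} if it has at least $2^{n-d}/100$ points. For a large leaf, the proof of Lemma~\ref{lem:share} applies with $q=20000\cdot2^{-n/15}$, and shows that \eqref{eq:share} fails with probability at most $2^mq^{m/10}=2^{-2sn/3+O(s)}$. So with probability $1-o(1)$, all large leaves satisfy \eqref{eq:share}.

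A tree of depth at most $d$ has at most $2^d$ leaves, so those that are not large cover at most $2^n/100$ points. Its rejection set $Z$ therefore satisfies $\sum_i|Z\cap V_i|\ge0.8\,mp(|Z|-2^n/100)$. Take expectations as in Theorem~\ref{thm:lower}, noting that $m2^k=o(2^n)$. We get $1/3\ge8/15-0.008-o(1)$, a contradiction.
\end{proof}

For example, for each fixed $r\ge1$ there are functions of spectral norm $O(n^r)$ that require more than $n/3$ randomized queries to $\F_2$-polynomials of degree at most $r$.

\section{Conclusion and open problems}\label{sec:conclusion}

Unions of random subspaces are hard for RPDTs because a random subspace samples any fixed large set well, and shallow trees have few possible leaves. Our argument does not settle the following two questions from \cite{CGS21}.

\begin{enumerate}
\item \textbf{(Communication).} Does $f(x\oplus y)$ require $\Omega(n)$ bits of randomized communication? The leaves of a protocol are rectangles. There are doubly exponentially many of these, which is too many for our union bound.
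\item \textbf{(The best exponent).} Can approximate sparsity be polynomially smaller than the cube of RPDT complexity?
\end{enumerate}

\appendix
\section{Facts About the Spectral Norm}\label{app:fourier}

\subspacenorm*

\begin{proof}
If $V$ is defined by the equations $\langle u_1,x\rangle=\dots=\langle u_r,x\rangle=0$, then $\one_V=\prod_{j=1}^r(1+\chi_{u_j})/2$. Expanding the product writes $\one_V$ as an average of $2^r$ characters.
\end{proof}

\sampling*

\begin{proof}
Let $A=\spectral{f}$, which we may assume is positive, and let $t=\lceil2(n+1)A^2/\delta^2\rceil$. Draw $u$ with probability $|\widehat f(u)|/A$ and form the function $A\,\mathrm{sgn}(\widehat f(u))\,\chi_u$. At each $x$, its value lies in $[-A,A]$ and has mean $f(x)$. Let $g$ be the average of $t$ independent such functions.

Hoeffding's inequality \cite{Hoe63} says that an average of $t$ independent random variables in $[-A,A]$ is more than $\delta$ away from its mean with probability at most $2e^{-t\delta^2/(2A^2)}$. For our $t$, this is at most $2e^{-(n+1)}<2^{-n}$. So some choice of $g$ is within $\delta$ of $f$ at all $2^n$ points, and it uses at most $t$ characters.
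\end{proof}

\end{document}
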